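# Unstraightening is the oplax colimit: a proof by retraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gepner, Haugseng and Nikolaus proved that the total ∞-category of a cocartesian fibration is the oplax colimit of the functor that classifies it. We give a short proof. Two explicit natural transformations show that maps out of the total category form a retract of a representable functor. Hence unstraightening preserves colimits, and the theorem follows from the Yoneda lemma.

## 1. Introduction

Throughout, "category" means ∞-category. We write $\mathrm{Cat}$ for the category of small categories and $\mathcal S$ for that of spaces. "Natural" always refers to a morphism in a functor ∞-category.

Fix a small category $C$. Let $\mathrm{Tw}(C)\to C\times C^{op}$ be its twisted arrow category, the right fibration classified by $\mathrm{Map}_C$ [HA, 5.2.1.11].

**Theorem** ([GHN, Theorem 1.1], in the precise form of Theorem 7.4 and Corollary 7.6 there).

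1. *The total category of the cocartesian fibration classified by $F\colon C\to\mathrm{Cat}$ is equivalent, naturally in $F$, to the oplax colimit*
$$\operatorname*{colim}_{\mathrm{Tw}(C)}\ F(-)\times C_{-/}.$$
2. *The total category of the cartesian fibration classified by $F\colon C^{op}\to\mathrm{Cat}$ is equivalent, naturally in $F$, to the lax colimit*
$$\operatorname*{colim}_{\mathrm{Tw}(C^{op})}\ F(-)\times C_{/-}.$$

### Earlier proofs

The proof in [GHN] first treats $C=\Delta^n$, using mapping simplices in marked simplicial sets. It then passes to general $C$ using three further tools: the universal property of free fibrations, the fact that pullback along a (co)cartesian fibration preserves colimits, and coherent naturality of unstraightening in the base. Berman [Ber] deduces a partially lax version from the theorem.

Higher-dimensional theories of lax colimits have been developed by Gagna–Harpaz–Lanari [GHL], Loubaton [Lou], Abellán–Haugseng–Martini [AHM] and Gepner–Heine [GH]. The last three contain generalizations of the theorem, which rest on the theory of fibrations of $(\infty,2)$- or $(\infty,\infty)$-categories.

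The shortest route I know from existing results is to show that unstraightening preserves colimits and then use the Yoneda lemma. Here the whole difficulty is in the first step. Ramzi [Ram, Appendix A] proves it from two substantial theorems: Lurie's description of colimits in $\mathrm{Cat}$ as localizations [HTT, 3.3.4.3], and Hinich's theorem on localizing cocartesian fibrations [Hin].

### What is new

The new contribution is a direct proof, in §3, that unstraightening preserves colimits. It uses only the Yoneda lemma, the basic properties of cocartesian morphisms, and limits over a category with an initial object.

It needs no mapping simplices, free fibrations, exponentiability, localization theorems, reduction to simplices or $(\infty,2)$-categories. It does not even use that unstraightening is an equivalence, only the properties (U1)–(U3) below. No result of [GHN] is used anywhere in this paper.

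For ordinary categories, the maps $\eta$ and $\varepsilon$ of §3 are the unit and counit of a classical adjunction; see for example [Mal, §3.1]. For ∞-categories the obstacle is to verify the triangle identities coherently. We avoid this. It suffices that one triangle composite be *invertible*, and this follows from its behaviour on fibres. Rigidity arguments have been used to avoid other coherence problems in [BGN] and [HHLN].

## 2. Standard facts

Put $\mathcal F=\mathrm{Fun}(C,\mathrm{Cat})$ and $h^x=\mathrm{Map}_C(x,-)\in\mathcal F$. For $K\in\mathrm{Cat}$ and $F\in\mathcal F$, write $K\times F$ for the functor $x\mapsto K\times F(x)$. Let
$$U\colon\mathcal F\to\mathrm{Cat}$$
send $F$ to the total category of its cocartesian unstraightening. Thus $U(*)=C$.

**Unstraightening.** We use the following properties.

* **(U1)** The map $UF\to U(*)=C$ is a cocartesian fibration, and $U$ sends morphisms of $\mathcal F$ to functors that preserve cocartesian morphisms. For each $x\in C$ there is a map $i_x\colon F(x)\to UF$, natural in $F$, whose naturality square for $F\to *$ exhibits $F(x)$ as the fibre over $x$.
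* **(U2)** There is an equivalence $U(K\times F)\simeq K\times UF$, natural in $K$ and $F$, under which $i_x$ becomes $\mathrm{id}_K\times i_x$.
* **(U3)** The map $W(x):=U(h^x)\to C$ is a left fibration, and $1_x:=i_x(\mathrm{id}_x)$ is an initial object of $W(x)$.

The first two hold because unstraightening preserves finite products, commutes with base change along $\{x\}\to C\to *$, and is equivalent to the identity over a point [HTT, §3.2]. The third is the usual description of corepresentable left fibrations [HTT, 4.4.4.5].

**The weight.** The functor $W\colon C^{op}\to\mathrm{Cat}$ is the slice functor $C_{-/}$. In [GHN] the latter is defined by straightening $\mathrm{ev}_0\colon C^{\Delta^1}\to C$. The two descriptions agree by the standard fact that the bifibration $C^{\Delta^1}\to C\times C$, straightened in one variable and then the other, gives $\mathrm{Map}_C$. See [HMS, Corollary A.2.5] or [HHLN, §7].

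**Mapping spaces.** Let $E\to C$ be a cocartesian fibration, and let $e,e'$ lie over $x,y$. Then:

* **(M)** The fibre of $\mathrm{Map}_E(e,e')\to\mathrm{Map}_C(x,y)$ over $f$ is $\mathrm{Map}_{E_y}(f_!e,e')$, via composition with the cocartesian morphism $e\to f_!e$.

Consequently, a functor between cocartesian fibrations over $C$ is an equivalence if it preserves cocartesian morphisms and is an equivalence on each fibre [HTT, 2.4.4.2 and 2.4.4.4].

**Yoneda.** Apply the Yoneda lemma to the functor $\mathrm{Map}(K,F(-))\colon C\to\mathcal S$. It shows that restriction to $K\times\{\mathrm{id}_x\}$ is an equivalence
$$\mathrm{Map}_{\mathcal F}(K\times h^x,F)\simeq\mathrm{Map}(K,F(x)),\tag{1}$$
natural in $K$, $x$ and $F$. We write $\hat k\colon K\times h^x\to F$ for the map corresponding to $k\colon K\to F(x)$.

We also need the co-Yoneda formula, natural in $F\in\mathcal F$:
$$F\simeq\operatorname*{colim}_{(x\to y)\in\mathrm{Tw}(C)}F(x)\times h^y.\tag{2}$$

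For completeness, here is a proof. Every presheaf is the colimit of the representables indexed by its right fibration [HTT, 5.1.5.3]. For the presheaf $\mathrm{Map}_C$ on $C\times C^{op}$ this says
$$\mathrm{Map}(w,z)\simeq\operatorname*{colim}_{(x\to y)\in\mathrm{Tw}(C)}\mathrm{Map}(w,x)\times\mathrm{Map}(y,z),$$
naturally in $w$ and $z$. This is (2) for $F=h^w$, naturally in $w$. Both sides of (2) preserve colimits in $F$, so (2) holds naturally on $\mathrm{Fun}(C,\mathcal S)$ by the universal property of presheaves [HTT, 5.1.5.6].

For general $F$, use the fully faithful nerve $N\colon\mathrm{Cat}\to\mathrm{Fun}(\Delta^{op},\mathcal S)$, given by $(NK)_n=\mathrm{Map}(\Delta^n,K)$ [JT]. For a space $S$ we have $N(K\times S)\simeq NK\times S$. Applying the space-valued case degreewise gives $NF\simeq\operatorname{colim}N(F(x)\times h^y)$. Applying the left adjoint of $N$ gives (2).

## 3. Unstraightening preserves colimits

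Define $R\colon\mathrm{Cat}\to\mathcal F$ by
$$RX(x)=\mathrm{Fun}(W(x),X).$$
An object of $URX$ is a pair $(x,\ \phi\colon W(x)\to X)$. We first make the assignment $(x,\phi)\mapsto\phi(1_x)$ into a functor.

**Lemma 1 (evaluation).** *There is a natural transformation $\varepsilon\colon UR\to\mathrm{id}_{\mathrm{Cat}}$ such that, for each $x\in C$, we have $\varepsilon_X\circ i_x\simeq\mathrm{ev}_{1_x}$ naturally in $X$.*

*Proof.* Let $QX(x)=\mathrm{Fun}(W(x)^{\triangleleft},X)$, and let $v$ denote the cone point. Restriction to $W(x)$ and evaluation at $v$ give maps in $\mathcal F$, natural in $X$:
$$RX\xleftarrow{\ q\ }QX\xrightarrow{\ s\ }\mathrm{const}_X.$$

Since $1_x$ is initial, a cone $\beta\in QX(x)$ is a limit cone exactly when $\beta(v)\to\beta(1_x)$ is invertible. Every diagram $W(x)\to X$ has such a cone, and every functor $X\to Y$ preserves such cones. So the full subcategories $\Gamma X\subseteq UQX$ spanned by the limit cones form a subfunctor of $UQ$, and $Uq\colon\Gamma X\to URX$ is essentially surjective.

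This functor is also fully faithful. Let $\alpha,\beta\in\Gamma X$ lie over $x,y$. By (M), the induced map of mapping spaces is given over $f\colon x\to y$ by the restriction
$$\mathrm{Map}_{QX(y)}(f_!\alpha,\beta)\longrightarrow\mathrm{Map}_{RX(y)}(qf_!\alpha,\,q\beta).$$
This is an equivalence by the universal property of the limit cone $\beta$.

We can therefore define $\varepsilon_X$, naturally in $X$, as the composite
$$URX\xleftarrow{\ \simeq\ }\Gamma X\xrightarrow{\ Us\ }X\times C\longrightarrow X.$$
On the fibre of $\Gamma X$ over $x$, the map to $X$ is evaluation at $v$. Since this fibre consists of limit cones, the arrow $v\to1_x$ identifies that map with $\mathrm{ev}_{1_x}\circ q$, naturally in $X$. ∎

**Lemma 2 (rigidity).** *Let $t\colon U\to U$ be a natural transformation. Suppose that, for each $x\in C$, we have $t_F\circ i_x\simeq i_x$ naturally in $F$. Then $t$ is an equivalence.*

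*Proof.* Let $\tau\colon C\to C$ be the component of $t$ at the terminal functor $*$. Naturality for $F\to *$ gives a commutative diagram
$$
\begin{array}{ccccc}
F(x)&\xrightarrow{\ i_x\ }&UF&\xrightarrow{\ t_F\ }&UF\\
\downarrow&&\downarrow&&\downarrow\\
*&\xrightarrow{\ x\ }&C&\xrightarrow{\ \tau\ }&C.
\end{array}
$$

*(a) $t_F$ induces equivalences on fibres $(UF)_x\to(UF)_{\tau x}$.* The left square is a pullback by (U1). By hypothesis the outer rectangle is equivalent to the left square, so it is a pullback too.

*(b) $t_F$ preserves cocartesian morphisms.* For $e\in F(x)$, consider $U\hat e\colon W(x)\to UF$. It sends $1_x$ to $e$. Since $W(x)\to C$ is a left fibration, it sends every morphism to a cocartesian one. Hence every cocartesian morphism out of $e$ is equivalent to $U\hat e(m)$ for some morphism $m$ out of $1_x$. By naturality of $t$,
$$t_F(U\hat e(m))\simeq U\hat e(t_{h^x}(m)),$$
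which is again cocartesian.

*(c) $\tau$ is an equivalence.* It is essentially surjective because $\tau x\simeq x$. For full faithfulness, put $E=W(x)$, $e=1_x$ and $e'=t_{h^x}(e)$. By hypothesis $e'\simeq e$, so both are initial. Consider the diagram
$$
\begin{array}{ccccc}
C_{x/}&\longleftarrow&E_{e/}&\longrightarrow&E\\
\downarrow&&\downarrow&&\downarrow\\
C_{\tau x/}&\longleftarrow&E_{e'/}&\longrightarrow&E,
\end{array}
$$
whose vertical maps are induced by $\tau$ and $t_{h^x}$ and lie over $\tau$. The horizontal maps are equivalences over $C$: on the left because $E\to C$ is a left fibration, and on the right because $e$ and $e'$ are initial. Take fibres over $y$ in the top row and over $\tau y$ in the bottom row. By (a), the resulting map $\mathrm{Map}(x,y)\to\mathrm{Map}(\tau x,\tau y)$ is an equivalence.

By (a) and (b), the functor $UF\to\tau^*UF$ is a fibrewise equivalence that preserves cocartesian morphisms, so it is an equivalence. By (c), the projection $\tau^*UF\to UF$ is an equivalence. Their composite is $t_F$. ∎

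**Proposition 3.** *The functor $U\colon\mathcal F\to\mathrm{Cat}$ preserves small colimits.*

*Proof.* By (1) and (U2) we have maps
$$
\begin{aligned}
\mathrm{Map}(K,F(x))&\simeq\mathrm{Map}(K\times h^x,F)\\
&\xrightarrow{\,U\,}\mathrm{Map}(K\times W(x),UF)\simeq\mathrm{Map}(K,RUF(x)),
\end{aligned}
$$
natural in $K$, $x$ and $F$. By the Yoneda lemma in the variable $K$, they define a natural transformation $\eta\colon\mathrm{id}_{\mathcal F}\to RU$.

For $k\colon K\to F(x)$, the restriction of $U\hat k$ to $K\times\{1_x\}$ is $i_x\circ k$, by (U2) and the naturality of $i_x$. This identification is natural in $k$, $K$ and $F$. Thus $\mathrm{ev}_{1_x}\circ\eta_F(x)\simeq i_x$ naturally in $F$.

Now define $t\colon U\to U$ by $t_F=\varepsilon_{UF}\circ U\eta_F$. By Lemma 1 we have, naturally in $F$,
$$t_F\circ i_x\simeq\varepsilon_{UF}\circ i_x\circ\eta_F(x)\simeq\mathrm{ev}_{1_x}\circ\eta_F(x)\simeq i_x.$$
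By Lemma 2, $t$ is an equivalence.

Fix $X\in\mathrm{Cat}$ and consider the maps, natural in $F$,
$$\mathrm{Map}(UF,X)\xrightarrow{\ g\,\mapsto\,Rg\circ\eta_F\ }\mathrm{Map}(F,RX)\xrightarrow{\ \phi\,\mapsto\,\varepsilon_X\circ U\phi\ }\mathrm{Map}(UF,X).\tag{3}$$
By naturality of $\varepsilon$, their composite is precomposition with $t_F$, which is an equivalence. So $\mathrm{Map}(U(-),X)$ is a retract of the representable functor $\mathrm{Map}(-,RX)$.

A representable functor sends colimits to limits, and a retract of an equivalence is an equivalence. Hence $\mathrm{Map}(U(-),X)$ sends colimits to limits. Since $X$ was arbitrary, $U$ preserves colimits. ∎

## 4. Proof of the theorem

For part 1, apply $U$ to (2). By Proposition 3 and (U2), we obtain equivalences natural in $F$:
$$UF\ \simeq\operatorname*{colim}_{(x\to y)\in\mathrm{Tw}(C)}U\big(F(x)\times h^y\big)\ \simeq\operatorname*{colim}_{(x\to y)\in\mathrm{Tw}(C)}F(x)\times C_{y/}.$$

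For part 2, let $F\colon C^{op}\to\mathrm{Cat}$ classify the cartesian fibration $E\to C$. Then $E^{op}\to C^{op}$ is the cocartesian fibration classified by $x\mapsto F(x)^{op}$. Part 1 gives, naturally in $F$,
$$E^{op}\simeq\operatorname*{colim}_{\mathrm{Tw}(C^{op})}F(-)^{op}\times(C^{op})_{-/}.$$
Now apply the automorphism $(-)^{op}$ of $\mathrm{Cat}$, which preserves colimits and products. It takes $(C^{op})_{-/}$ to $C_{/-}$, because the opposite of the source fibration of $C^{op}$ is the target fibration of $C$. Therefore
$$E\simeq\operatorname*{colim}_{\mathrm{Tw}(C^{op})}F(-)\times C_{/-},$$
naturally in $F$. ∎
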